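# A short proof of Ng's theorem on Hopf algebras of dimension $pq$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng proved that a non-semisimple Hopf algebra of dimension $pq$, with $p\le q$ odd primes, satisfies $\operatorname{Tr}(S^{2p})=p^2d$ with $d\equiv pq\pmod 4$. He deduced that every Hopf algebra whose dimension is a product of twin primes is semisimple. We give a short proof of both statements from three textbook facts about finite-dimensional Hopf algebras. The divisibility by $p^2$ comes from a conjugacy between two operators on $H\otimes H$. The congruence comes from the equality $\det B=\det B^{\mathsf T}$.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $0$, and $H$ is a finite-dimensional Hopf algebra over $k$ with antipode $S$ and counit $\varepsilon$.

**Theorem** (Ng [N2]). *Let $\dim H=pq$, where $p\le q$ are odd primes.*

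*(a) If $H$ is not semisimple, then $\operatorname{Tr}(S^{2p})=p^2d$ for an integer $d\equiv pq\pmod 4$.*

*(b) If $q=p+2$, then $H$ is semisimple.*

### Previous results

Ng's proof occupies two papers. The first [N1] shows that $S^{4p}=\mathrm{id}$ and that $p^2$ divides $\operatorname{Tr}(S^{2p})$. The second [N2] starts from these results and proves the congruence and part (b).

Semisimplicity was also proved for $p<q\le 2p+1$ by Etingof and Gelaki [EG], and for $p<q\le 4p+11$ by Ng [N4]. Both proofs use [N1]. Recently Zhen, Liu and Yu [ZLY] proved semisimplicity for all $p<q$, by counting orbits of simple modules and reducing a characteristic polynomial modulo $q$.

The result of [ZLY] makes (a) vacuous for $p<q$. Together with [N1] for $p=q$, it therefore gives a second proof of the Theorem. Even for $p<q$, that route uses lemmas from [N4] whose proofs rest on [N1] and [EG].

### What is new

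The statement is Ng's, and the contribution of this note is the proof. It uses none of the results above, and it does not reprove the stronger semisimplicity theorems. It quotes only the three general facts in Section 2, all of which Ng's proof also uses. The steps compare as follows.

| Step | In [N1, N2] | Here |
|---|---|---|
| Reduction to one prime | The Nichols–Zoeller theorem, a Hopf quotient, and the classification of semisimple Hopf algebras of dimension $pq$ | The Lemma of Section 3 and linear independence of characters |
| Divisibility by $p^2$ | Cases according to unimodularity, treated by a normal form for the coproduct of an integral or by a biproduct decomposition | The same Lemma and one average |
| Congruence modulo $4$ | A pairing of eigenspaces and an alternating form on the unpaired one | One determinant |
| Twin primes | A trace estimate on the coradical and Ştefan's theorem on pointed Hopf algebras | Nondegeneracy of the integral |

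Several ideas are inherited. Studying the involution $S^{2p}$ together with multiplication by a group-like element is Ng's strategy, which builds on Andruskiewitsch and Schneider [AS]. Ng used the form $\lambda(xy)$ for a parity argument in [N3], when $H$ is unimodular and $S^4=\mathrm{id}$. Our Lemma is a twisted version of the familiar identity $\chi^2=(\dim H)\chi$ for the regular character $\chi$.

## 2. Three standard facts

Write $\Delta(x)=x_1\otimes x_2$. For $f\in H^*$, put $f\rightharpoonup x=x_1f(x_2)$ and $x\leftharpoonup f=f(x_1)x_2$. Group-like elements are linearly independent, hence have finite order, and they are fixed by the Hopf automorphism $S^2$.

Let $\Lambda\in H$ be a nonzero left integral and $\lambda\in H^*$ a nonzero right integral. The distinguished group-like elements $g\in H$ and $\alpha\in H^*$ are defined by
$$f\lambda=f(g)\lambda,\qquad \Lambda x=\alpha(x)\Lambda\qquad(f\in H^*,\ x\in H).$$
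Replacing $H$ by $H^*$ interchanges $g$ and $\alpha$, up to inversion.

**(F1)** If $H$ is not semisimple, then $\operatorname{Tr}(S^2)=0$ [LR, Theorem 2.5].

**(F2)** For all $x\in H$, we have $S^4(x)=g(\alpha\rightharpoonup x\leftharpoonup\alpha^{-1})g^{-1}$ [R1].

**(F3)** The bilinear form $\lambda(xy)$ on $H$ is nondegenerate [LS]. By [R2, Theorem 3(a)], it satisfies
$$\lambda(xy)=\lambda(\theta(y)x),\qquad\text{where }\theta(y)=S^2(y\leftharpoonup\alpha).$$

Both $S^2$ and conjugation by $g$ are coalgebra automorphisms preserving $\alpha$, so they commute with the two actions of $\alpha$. Hence
$$g^\ell=1,\quad \alpha^\ell=\varepsilon\qquad\Longrightarrow\qquad S^{4\ell}=\mathrm{id},\quad \theta^\ell=S^{2\ell}.\tag{1}$$

## 3. A trace lemma

Let $L_a$ denote left multiplication by $a$ on $H$.

**Lemma.** *Let $a\in H$ be group-like and let $\tau$ be a Hopf automorphism of $H$. Then*
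$$\operatorname{Tr}(L_a\tau)\in\{0,\ \operatorname{Tr}(\tau)\}.$$
*Moreover, $\operatorname{Tr}(L_a)=0$ if $a\ne1$.*

*Proof.* The operator $W(x\otimes y)=x_1\otimes x_2y$ on $H\otimes H$ is invertible, with inverse $x\otimes y\mapsto x_1\otimes S(x_2)y$. For $T=L_a\tau$ we have
$$W(Tx\otimes\tau y)=a\tau(x_1)\otimes a\tau(x_2y)=(T\otimes T)W(x\otimes y).$$
Thus $T\otimes\tau$ is conjugate to $T\otimes T$. Taking traces gives $\operatorname{Tr}(T)\operatorname{Tr}(\tau)=\operatorname{Tr}(T)^2$, which is the first claim.

If $a\ne1$, then $L_a$ has finite order and is not the identity. Its eigenvalues are roots of unity, not all equal to $1$, so their sum is not $\dim H$. Now apply the first claim with $\tau=\mathrm{id}$. $\square$

## 4. Proof of the Theorem

Suppose that $\dim H=pq$ and $H$ is not semisimple. We use the latter assumption only through $\operatorname{Tr}(S^2)=0$, given by (F1). Let $m$ and $n$ be the orders of $g$ and $\alpha$. Traces of powers of the antipode are the same for $H$ and $H^*$, so we may assume $m\ge n$.

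Put $e=\frac1m\sum_{i=0}^{m-1}g^i$. Then $L_e$ is a projection onto $eH$ that commutes with $S^2$, and the Lemma gives
$$\dim eH=\operatorname{Tr}(L_e)=\frac{pq}{m},\qquad \operatorname{Tr}(S^2|_{eH})=\operatorname{Tr}(L_eS^2)=0.\tag{2}$$
In particular $m$ divides $pq$, and dually so does $n$.

Let $\ell=\operatorname{lcm}(m,n)$, a divisor of $pq$, and put $\sigma=S^{2\ell}$. By (1), $\sigma^2=\mathrm{id}$. Write $H=H_+\oplus H_-$, where $\sigma$ acts on $H_\pm$ as $\pm1$. Then
$$\operatorname{Tr}(\sigma)=pq-2\dim H_-\tag{3}$$
is an odd integer of absolute value at most $pq$.

### Step 1: $\ell$ is prime

We have $\ell\ne1$, because $\operatorname{Tr}(\sigma)$ is odd and $\operatorname{Tr}(S^2)=0$. We also have $m\ne pq$, since otherwise the powers of $g$ would span $H$ and $S^2$ would be the identity. It remains to exclude the case $m=q>p=n$.

In that case $\alpha(g)^q=\alpha(g)^p=1$, so $\alpha(g)=1$. Hence $\alpha^j(ex)=\alpha^j(x)$ for all $x\in H$. The $p$ distinct characters $\alpha^j$ therefore remain linearly independent on $eH$, and by (2) they form a basis of $(eH)^*$. Each is invariant under $S^2$, so $S^2$ is the identity on $eH$. This contradicts (2).

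Thus $\ell\in\{p,q\}$. Since $m\ge n$, the order of $g$ is $\ell$.

### Step 2: $\ell=p$, and $p^2$ divides $\operatorname{Tr}(\sigma)$

We claim that
$$\operatorname{Tr}(L_{g^i}S^{4j}\sigma)=0\qquad\text{for }0\le i,j<\ell,\ (i,j)\ne(0,0).\tag{4}$$

Suppose $j\ne0$. Then $S^{4j}\sigma=(S^2)^{2j+\ell}$, and $2j+\ell$ is coprime to $2\ell$. The eigenvalues of $S^2$ are $2\ell$-th roots of unity, so $\operatorname{Tr}(S^{4j}\sigma)$ is a Galois conjugate of $\operatorname{Tr}(S^2)=0$. The Lemma gives (4).

Suppose $j=0$ and $i\ne0$. The operator $L_{g^i}$ commutes with $\sigma$ and has trace $0$, so
$$\operatorname{Tr}(L_{g^i}\sigma)=-2\operatorname{Tr}(L_{g^i}|_{H_-}).$$
This is twice an algebraic integer, so it cannot equal the odd integer $\operatorname{Tr}(\sigma)$. By the Lemma it is $0$, and (4) is proved.

The operators $L_g$ and $S^4$ commute and have order dividing $\ell$. Hence
$$\pi=\frac1{\ell^2}\sum_{i,j=0}^{\ell-1}L_{g^i}S^{4j}$$
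is a projection. It commutes with the involution $\sigma$, so $d=\operatorname{Tr}(\pi\sigma)$ is an integer. By (4),
$$\operatorname{Tr}(\sigma)=\ell^2d.$$
Since $0<|\operatorname{Tr}(\sigma)|\le pq$, we get $\ell^2\le pq$. Therefore $\ell=p$ and $\operatorname{Tr}(S^{2p})=p^2d$.

### Step 3: $d\equiv pq\pmod 4$

Fix a basis of $H$. Let $B$ be the matrix of the form $\lambda(xy)$ and $\Theta$ the matrix of $\theta$. Fact (F3) says that $B$ is invertible and $B=B^{\mathsf T}\Theta$. Hence $\det\theta=1$.

By (1), $\sigma=\theta^p$, so
$$(-1)^{\dim H_-}=\det\sigma=1.$$
Thus $\dim H_-$ is even, and (3) gives $d\equiv p^2d\equiv pq\pmod4$. This proves (a).

### Step 4: $q\ne p+2$

Suppose $q=p+2$. Then $d\equiv pq\equiv-1\pmod 4$ and $|d|\le q/p<2$, so $d=-1$. Hence
$$\dim H_+=\frac{pq-p^2}{2}=p,$$
and $H_+$ is spanned by the $p$ powers of $g$.

Taking $x=1$ in (F3) gives $\lambda\circ\theta=\lambda$, so $\lambda\circ\sigma=\lambda$. Also $\varepsilon\circ\sigma=\varepsilon$. Thus $\lambda$ and $\varepsilon$ both vanish on $H_-$. It follows that
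$$\lambda(ex)=\lambda(e)\varepsilon(x)\qquad\text{for all }x\in H.$$
Indeed, for $x\in H_+$ we have $ex=\varepsilon(x)e$. For $x\in H_-$ we have $ex\in H_-$, and both sides are $0$.

Now if $\varepsilon(x)=0$, then $\lambda(exy)=0$ for all $y\in H$, so $ex=0$ by nondegeneracy. Hence $eH=ke$. But $\dim eH=q$ by (2). This contradiction proves (b). $\blacksquare$

**Remark.** When $p=q$, part (a) gives $|d|\le1$ and $d\equiv1\pmod4$. So $d=1$ and $S^{2p}=\mathrm{id}$. This is the fact from which [N1], using [AS, Theorem A], deduces that every non-semisimple Hopf algebra of dimension $p^2$ is a Taft algebra. Steps 1–3 therefore also shorten that classification.
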